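\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tF}{\widetilde{F(V)}}

\begin{document}

\title[Generic fibres of the ramified Prym map]{A short determination of the generic fibres of the ramified Prym map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Prym map of double coverings of curves of genus $g>0$ with $r>0$ branch points has positive dimensional generic fibre for six pairs $(g,r)$. Frediani, Naranjo and Spelta described these fibres. We give a shorter proof of their theorem, which determines each fibre up to isomorphism and corrects five of the six statements. For $(g,r)=(4,2)$ a count of vanishing cycles replaces the study of nets of quadrics. For $(g,r)=(3,2)$ the rigidity of the theta divisor replaces the explicit computations.
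\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\pi:D\to C$ be a double covering of smooth complex projective curves, with $C$ of genus $g>0$ and with $r$ branch points. Its Prym variety $P(\pi)$ is the identity component of the kernel of the norm $JD\to JC$, polarized by the theta divisor of $JD$. For $r>0$ one obtains a morphism of coarse moduli spaces
\[
\cP_{g,r}:\cR_{g,r}\longrightarrow \cA^{(1,\dots,1,2,\dots,2)}_{g-1+r/2},
\]
where the entry $2$ occurs $g$ times.

For unramified coverings, the fibres in low genus are the subject of Donagi's paper \cite{Do}. In the ramified case $\cP_{g,r}$ is an embedding for $r\ge 6$ (\cite{Ik}, \cite{NO}). It is generically finite except when $r=2$, $g\le 4$ or $r=4$, $g\le 2$ (\cite{MP}). The generic fibres in these six cases were described by Frediani, Naranjo and Spelta \cite[Theorem 0.1]{FNS}, the case $(1,4)$ being due to Barth \cite{Ba}. Birational descriptions for $g=2$ are also in \cite{NO}. We know of no other treatment of all six cases, and our purpose is to give a simpler one.

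The statement for $g=4$ needs some notation. Donagi constructed a birational map $\kappa:\cA_4\dashrightarrow\mathcal{RC}^+$ to the space of pairs $(V,\delta)$ formed by a smooth cubic threefold and an even point of order two of its intermediate Jacobian $JV$. In the Fano surface $F(V)$, let $R$ be the curve of lines $r$ such that $l+2r$ is a plane section of $V$ for some line $l=\rho(r)$. Put $\Gamma=\rho(R)$, and let $\Gamma_0\subset\Gamma$ be the set of points with a single preimage. If $\rho(r)=\rho(r')$, then $r-r'$ is a $2$-torsion point of $JV$. Using the Weil pairing with values in $\ZZ/2$, we set
\[
R_\delta=\{r\in R\mid \langle r-r',\delta\rangle=1 \text{ for all } r'\neq r \text{ with } \rho(r')=\rho(r)\}.
\]

\begin{teo}\label{main}
The six maps are dominant, and their fibres over generic points are as follows.
\begin{enumerate}
\item[a)] $\cP_{1,2}^{-1}(E)\cong(E\smallsetminus E_2)/\pm1$, a projective line minus four points.
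\item[b)] $\cP_{1,4}^{-1}(A,L)$ is canonically isomorphic to $|L^*|^{\rm sm}/K(L^*)$. Here $(A^*,L^*)$ is the dual $(1,2)$-polarized surface, $|L^*|^{\rm sm}$ is the set of smooth members of the pencil, and $K(L^*)\cong(\ZZ/2)^2$ is the group of translations preserving the pencil.
\item[c)] Write the genus $2$ curve $H$ as a double covering of a conic $N\subset\PP^2$ branched at $p_1,\dots,p_6$. Then $\cP_{2,2}^{-1}(JH)$ is isomorphic to the blow-up of $\PP^2$ at the $p_i$, minus the strict transforms of the $15$ lines $p_ip_j$ and of $N$.
\item[d)] The fibre of $\cP_{2,4}$ is isomorphic to an elliptic curve minus $15$ points.
\item[e)] For a plane quartic $X$, let $U\subset\mathsf G^1_4(X)$ be the surface of base point free pencils with exactly one member of the form $2Z$. Then $U$ is invariant under the involution $i$ induced by $L\mapsto\omega_X^2\otimes L^{-1}$, and $\cP_{3,2}^{-1}(JX)\cong U/i$.
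\item[f)] If $\kappa(A)=(V,\delta)$, then $\cP_{4,2}^{-1}(A)\cong R_\delta$. This curve contains $\Gamma_0$ as a dense open subset.
\end{enumerate}
\end{teo}

This differs from the statement printed in \cite{FNS}, of which only part d) is literally correct. The other answers given there are: a) four disjoint lines, each minus three points; b) the whole pencil $|L^*|$; c) the plane minus $15$ lines; e) a quotient of an open subset of $\mathsf G^1_4(X)$; f) the curve $\Gamma_0$. A remark at the end of each of these cases shows why the correction is necessary.

The main simplifications concern the two hardest cases. For e), an isomorphism between the coverings attached to a pencil and to its image under $i$ is constructed by hand in \cite{FNS}. We observe instead that $U$ has only one non-trivial birational automorphism. For f), the proof in \cite{FNS} uses several theorems of Izadi \cite{Iz} and Wall's theory of nets of quadrics, and distinguishes cases according to the number of nodes. We replace this by Lemma \ref{nodes}, which counts the nodes of every curve in Donagi's fibre at once. No separate proof of dominance is needed. Barth's duality and the injectivity of $\cP_{1,6}$, both quoted in \cite{FNS}, are proved here in a few lines.

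Like \cite{FNS}, we quote the bigonal and trigonal constructions, classical facts on cubic threefolds, and the theorem of Donagi which defines $\kappa$. The use of the two constructions in c), d) and e) follows \cite{FNS} and \cite{NO}. The argument for b) is in essence Barth's, and Lemma \ref{torelli} is the easiest case of the base locus method of \cite{Ik} and \cite{NO}. Families of Klein coverings with constant Prym variety, such as the exceptional curves in c), are studied in \cite{Sp}. Sorting degenerations by the position of a vanishing cycle is an idea from \cite{Do}. The appearance of a partial normalization of $\Gamma$ in Donagi's fibre is known from \cite{Iz} and \cite[Theorem B]{LNR}.

Section 1 collects the preliminaries, and Sections 2--7 prove a)--f) in order.

\section{Preliminaries}

\subsection{Generic fibres}
Varieties are reduced but may be reducible, and we identify a polarization with its multiples. A covering $\pi$ is equivalent to a triple $(C,\eta,B)$, where $B\in|\eta^2|$ is the branch divisor. Its involution is denoted by $\iota$. In each section $\cF$ is the fibre of $\cP_{g,r}$ over a generic point of the target. We shall always find that $\cF\ne\emptyset$, which gives dominance. Let $d$ be the dimension of the source minus that of the target.

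\begin{lemma}\label{zmt}
The fibre $\cF$ is normal of pure dimension $d$. A dense open subset of $\cR_{g,r}$, fixed in advance, meets $\cF$ in a dense subset. An injective morphism $Y\to\cF$ from a variety of pure dimension $d$ is an open immersion.
\end{lemma}

\begin{proof}
In characteristic zero the first two assertions hold for any morphism with normal irreducible source. An injective morphism sends distinct components of $Y$ birationally to distinct, hence disjoint, components of $\cF$. Now apply Zariski's main theorem.
\end{proof}

\subsection{Coverings by hyperelliptic curves}
The following is well known; compare \cite[Section 7]{Mu}.

\begin{lemma}\label{hyp}
Suppose that $D$ has a hyperelliptic involution $h\neq\iota$, and that $D\to H=D/\iota h$ is ramified. Then $P(\pi)\cong JH$ as polarized varieties.
\end{lemma}

\begin{proof}
The pull-back $JH\to JD$ is injective and doubles the polarization. Its image is the identity component of $\ker(1-\iota h)$, and $h=-1$ on $JD$.
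\end{proof}

\subsection{The bigonal construction}
Call a tower $D\to C\to\PP^1$ of ramified double coverings \emph{regular} if the branch points of $D\to C$ have distinct images in $\PP^1$. Here $C$ may be rational. Let $D'\subset D^{(2)}$ be the preimage of the pencil $\PP^1\subset C^{(2)}$, and let $C'=D'/\iota$.

\begin{teo}[{\cite[Section 2.3]{Do}, \cite{Pa}}]\label{big}
The passage to $D'\to C'\to\PP^1$ is an involution on regular towers. The map $C'\to\PP^1$ is branched exactly at the images of the branch points of $D\to C$. The two Prym varieties are dual as polarized varieties.
\end{teo}

The construction works in families, so the duality, which Pantazis proves for generic towers, holds for all regular ones.

\subsection{The trigonal construction}
We use the following case of Donagi's extension of a theorem of Recillas \cite{Re}. It concerns trigonal curves with one node, obtained by gluing the two points of $B$.

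\begin{teo}[{\cite[Section 2.4]{Do}, \cite[Sections 3, 4]{LO}}]\label{trig}
There is an isomorphism between the moduli spaces of
\begin{itemize}
\item coverings $\pi\in\cR_{3,2}$ with a base point free $g^1_3$ on $C$, one member of which contains $B$;
\item smooth genus $3$ curves $X$ with a base point free $g^1_4$, exactly one member of which has the form $2Z$, where $Z\in X^{(2)}$.
\end{itemize}
For corresponding objects, $P(\pi)\cong JX$ as polarized varieties.
\end{teo}

\section{Case $g=1$, $r=2$}

Here $D$ has genus $2$. If $h$ is its hyperelliptic involution, then $D\to D/\iota h$ belongs to $\cR_{1,2}$ too.

\begin{teo}
For generic $E$ we have $\cP_{1,2}^{-1}(E)\cong(E\smallsetminus E_2)/\pm1$.
\end{teo}

\begin{proof}
By Lemma \ref{hyp}, the involution $\iota\mapsto\iota h$ of $\cR_{1,2}$ carries $\cF$ to the locus of triples $(E,\eta,B)$ with base $E$. A unique translation brings $\eta$ to $\OO_E(0)$. Then $B=\{e,-e\}$ with $e\notin E_2$, and the remaining automorphisms $\pm1$ of $E$ preserve $B$. This gives a bijective morphism $(E\smallsetminus E_2)/\pm1\to\cF$, and Lemma \ref{zmt} applies.
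\end{proof}

\begin{remark}
The fibre is therefore connected. In \cite[Section 2]{FNS} it is parametrized by four lines $L_i=\PP^1\smallsetminus\{c_j\mid j\ne i\}$, where the $c_j$ are the branch points of $E\to\PP^1$. The point $c_i\in L_i$ gives a non-reduced $B$, and the Klein group permuting the $c_j$ identifies the four families.
\end{remark}

\section{Case $g=1$, $r=4$}

Let $A$ be an abelian variety and $u:D\to A^*$ a morphism from a smooth curve. Let $j:A\to JD$ be dual to the induced map $JD\to A^*$. Then
\begin{equation}\label{class}
j^*\Theta=u_*[D]\quad\text{in } H^2(A,\ZZ)=H_2(A^*,\ZZ),
\end{equation}
because both sides are the pull-back to $H^1(A^*,\ZZ)$ of the intersection form of $D$. If $(A,L)$ is a surface of type $(1,2)$, a symplectic basis shows that $L$ corresponds in this way to the polarization $L^*$ of type $(1,2)$ defined by $\lambda_{L^*}\lambda_L=2$. For generic $A$, the pencil $|L^*|$ has four base points and its general member is smooth \cite[Section 10.1]{BL}.

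\begin{teo}
For generic $(A,L)$ we have $\cP_{1,4}^{-1}(A,L)\cong|L^*|^{\rm sm}/K(L^*)$.
\end{teo}

\begin{proof}
A smooth $D\in|L^*|$ has genus $3$, and $H_1(D,\ZZ)\to H_1(A^*,\ZZ)$ is onto by the Lefschetz theorem. So $j$ is an embedding, and $j^*\Theta=L$ by \eqref{class}. The complementary elliptic curve $E\subset JD$ has $\Theta\cdot E=2$ \cite[Section 12.1]{BL}. By \eqref{class} again, $D\to JD/A=E^*$ has degree $2$. Its Prym variety is $(A,L)$, so we have a morphism $|L^*|^{\rm sm}/K(L^*)\to\cF$.

For any $\pi\in\cF$, the map $u:D\to JD/\pi^*JC=A^*$ satisfies $u_*[D]=L^*$. This class is primitive, so $u$ is birational onto a curve of arithmetic genus $3=g(D)$. Hence $u$ embeds $D$ as a translate of a member of $|L^*|$. This proves surjectivity.

An isomorphism between the coverings given by $D_1,D_2\in|L^*|^{\rm sm}$ induces an automorphism of the variety $A^*$ carrying $D_1$ to $D_2$. Its linear part is $\pm1$, as $A$ is generic. Since $\iota$ induces $-1$, we may take it to be a translation, which then lies in $K(L^*)$. This proves injectivity, and Lemma \ref{zmt} applies.
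\end{proof}

\begin{remark}
The blow-up of $A^*$ at the base points has Euler number $4$, whereas a smooth genus $3$ fibration over $\PP^1$ has Euler number $-8$. So the pencil has singular members. The fibre is thus a proper open subset of a projective line, and is only birational to $|L^*|$.
\end{remark}

\section{Case $g=2$, $r=2$}

Let $H\to N$ be as in Theorem \ref{main} c). As $H$ is generic, no non-trivial automorphism of $N$ preserves $\{p_1,\dots,p_6\}$. Let $S$ be the blow-up of the plane at these points, minus the strict transforms of $N$ and of the lines $p_ip_j$.

We identify $N^{(2)}$ with the dual plane. A point $z\in\PP^2$, represented by a vector, is then a linear form on $N^{(2)}$. We write $\ell_z$ for its pull-back to $H^{(2)}$.

\begin{teo}
For generic $H$ we have $\cP_{2,2}^{-1}(JH)\cong S$.
\end{teo}

\begin{proof}
A covering has $B\notin|\omega_C|$ exactly when its tower $D\to C\to\PP^1$ is regular. By Theorem \ref{big} and Torelli's theorem, such coverings in $\cF$ correspond to regular towers $H\to N\to\PP^1$. These are given by projection from the points $z$ lying neither on $N$ nor on a line $p_ip_j$. The curve $D$ attached to $z$ is $\{\ell_z=0\}\subset H^{(2)}$.

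Now let $B\in|\omega_C|$. Write $C$ as $y^2=f(x)$ with $\deg f=6$, and let $B$ lie over $x=b$. The $16$ coverings branched at $B$ are obtained by adjoining $\sqrt{(x-b)f_1}$, where $f=f_1f_2$ and $\deg f_1\in\{1,3\}$. If $\deg f_1=3$, then $P(\pi)$ is isogenous to the product of the elliptic curves $y^2=(x-b)f_k$, so it is not generic. If $f_1=x-a$, then $D$ is hyperelliptic, and $P(\pi)$ is the Jacobian of $y^2=(x-b)f_2$ by Lemma \ref{hyp}. So the remaining points of $\cF$ correspond to the choices of $b=p_i$ and of $a\in N\smallsetminus\{p_1,\dots,p_6\}$. We match such a choice with the point of $S$ over $p_i$ given by the direction of the line $p_ia$. This completes a bijection $S\to\cF$.

By Lemma \ref{zmt} it remains to see that this bijection is holomorphic along the exceptional curves. Let $w_i\in H$ lie over $p_i$. Then $\ell_{p_i}=s^2$, where $s$ is a section of $M=\OO(w_i+H)$ vanishing on $w_i+H$. In the total space of $M$ consider the curves
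\[
D_{t,a}=\{v\in M\mid s=tv,\ v^2=\ell_a\}.
\]
For small $t\ne0$ this is the curve attached to $z=p_i-t^2a$. The bundle $M$ restricts to $\OO_H(w_i)$ on $w_i+H\cong H$. So $D_{0,a}$ is the smooth double covering of $H$ obtained by adjoining $\sqrt{(x-a)/(x-p_i)}$, which is the curve attached to $(p_i,a)$.

The hyperelliptic involution of $H$ acts on $M$ fixing $s$, hence on this smooth family. The quotients have constant genus $2$, so on $D_{0,a}$ it acts as $\iota$, the other lift having rational quotient. Thus the covering depends holomorphically on $(t,a)$, and so on $(t^2,a)$. These are local coordinates on $S$.
\end{proof}

\begin{remark}
The surface $S$ and the complement of the $15$ lines agree away from the conic and the exceptional curves, but they are not isomorphic. Units modulo constants have rank $14$ on the complement of any $15$ lines. On $S$ they have rank $16-7=9$, since the $16$ deleted curves span a subgroup of rank $7$ of the Picard group.
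\end{remark}

\section{Case $g=2$, $r=4$}

The bigonal construction leads from $\cR_{2,4}$ to $\cR_{1,6}$, so we begin with the latter.

\begin{lemma}[\cite{Ik}, \cite{NO}]\label{torelli}
The map $\cP_{1,6}$ is injective.
\end{lemma}

\begin{proof}
Let $\pi:D\to E$ have Prym variety $P$. Choose a translate $P_0\subset\Pic^3(D)$ of $P$ not contained in the theta divisor $\Theta$, and put $L=\OO_{P_0}(\Theta)$. The group $K(L)=P\cap\pi^*JE$ has order $4$. The translates of $\Theta|_{P_0}$ by $K(L)$ span $|L|$, because the theta group acts irreducibly on $H^0(L)$. Hence $M\in P_0$ is a base point if and only if $h^0(\pi_*M\otimes e)>0$ for the four $e\in JE_2$.

The bundle $\pi_*M$ has rank $2$ and degree $0$. If it is semistable, at most two $e\in JE$ have this property, since $e^{-1}$ must be a Jordan--H\"older factor. Otherwise it contains a line bundle $G$ of degree $1$, and every $e$ has the property. The second case means that $M=\pi^*G(x)$ for some $x\in D$. So the image of the base locus in $P_0/K(L)=\Pic^3(D)/\pi^*JE$ is a translate of the Abel--Jacobi image of $D$.

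If $x-y\in\pi^*JE$, then $x+\iota y\sim y+\iota x$. A bielliptic curve of genus $4$ is not hyperelliptic, so either $x=y$ or both are ramification points. Thus $D$ is the normalization of its image. Therefore $(P,L)$ determines $D$ and the kernel $\pi^*JE$ of $JD\to P/K(L)$, and hence $\pi$.
\end{proof}

\begin{teo}
The generic fibre of $\cP_{2,4}$ is an elliptic curve minus $15$ points.
\end{teo}

\begin{proof}
The source and target of $\cP_{1,6}$ have dimension $6$. So the dual of a generic $A$ of type $(1,2,2)$ is the Prym variety of a unique triple $(E,\eta,p_1+\dots+p_6)$, which is itself generic. In particular it has no automorphisms acting non-trivially on $E$, and the $15$ classes $p_i+p_j$ with $i<j$ are distinct. A class $M\in\Pic^2(E)$ gives a regular tower exactly when it is none of these. By Theorem \ref{big} and Lemma \ref{zmt}, their complement $E^0$ is a dense open subset of the smooth curve $\cF$. Hence $E^0\subset\cF\subset\Pic^2(E)$.

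For $M\in E^0$, the genus $2$ curve $C$ is branched at the images of the $p_k$ under $|M|$. As $M$ tends to $p_i+p_j$, exactly two of these images collide, so $C$ tends to a singular stable curve. The morphism $\cF\to\mathcal M_2$ cannot be defined at such a point, and so $\cF=E^0$.
\end{proof}

\section{Case $g=3$, $r=2$}

Let $X$ be a generic plane quartic, and identify $X^{(2)}$ with the theta divisor $\Theta\subset\Pic^2(X)$. The variety $\mathsf G^1_4(X)$ is the blow-up of $\Pic^4(X)$ at $\omega_X$, so $L\mapsto\omega_X^2\otimes L^{-1}$ lifts to an involution $i$ of it.

\begin{lemma}\label{rigid}
The only non-trivial birational automorphism of $X^{(2)}$ is $Z\mapsto K_X-Z$.
\end{lemma}

\begin{proof}
The inclusion $\Theta\subset\Pic^2(X)$ is the Albanese map. So a birational automorphism extends to an automorphism of $\Pic^2(X)$ preserving $\Theta$. Its linear part is $\pm1$ by Torelli's theorem, as $X$ has no automorphisms. Finally, no non-zero translation preserves $\Theta$.
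\end{proof}

Let $\Sigma\subset\mathsf G^1_4(X)$ be the closed set of pencils having a member $2Z$. The set $U$ of Theorem \ref{main} e) is open in $\Sigma$. Indeed, two such members cannot come together in a family of base point free pencils: each contributes at least $2$ to the branch divisor, while one fibre contributes at most $3$.

If $Z=p+q$ and $2Z\not\sim K_X$, then $|2Z|$ is a pencil. It has a base point only if one of $p,q$ lies on the tangent line at the other. It has a second member $2Z'$ only if $Z\in\Theta\cap(\Theta+\alpha)$ for some non-zero $\alpha\in JX_2$. Hence $|2Z|\in U$ for general $Z$.

\begin{teo}
The set $U$ is $i$-invariant, and $\cP_{3,2}^{-1}(JX)\cong U/i$.
\end{teo}

\begin{proof}
By Theorem \ref{big} and continuity, the coverings of hyperelliptic curves have Prym varieties in the closure of the locus of hyperelliptic Jacobians. So $C$ is a plane quartic for every $\pi\in\cF$. Write $K_C\sim B+x+y$. The $g^1_3$'s with a member containing $B$ are $|K_C-x|$ and $|K_C-y|$, and they have no base points. Theorem \ref{trig} therefore identifies $U$ with the space of pairs formed by $\pi\in\cF$ and one of these pencils. In particular $U$ has pure dimension $2$. Exchanging $x$ and $y$ is a regular involution $j$ of $U$, and $U/j\cong\cF$ by Lemma \ref{zmt}. Moreover $j\neq{\rm id}$, since for general $\pi$ we have $x\ne y$ and $C$ has no automorphisms.

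The incomplete pencils in $\Sigma$ are the projections from points of the bitangents, and they form a curve. Hence $Z\mapsto|2Z|$ is a birational map from $X^{(2)}$ to $U$. By Lemma \ref{rigid}, $j$ sends the general $|2Z|$ to $|2K_X-2Z|$. So the morphisms $i,j:U\to\mathsf G^1_4(X)$ agree on a dense subset, and therefore everywhere.
\end{proof}

\begin{remark}
As $\mathsf G^1_4(X)$ is a threefold, the open set in \cite[Theorem 0.1 e)]{FNS} has to be taken inside the surface $\Sigma$, as is done in Section 6 of that paper. Our $U$ is the set defined there with the pencils having base points removed.
\end{remark}

\section{Case $g=4$, $r=2$}

A double covering of stable curves has type $(*)$ if its involution fixes exactly the nodes and preserves each branch there. Let $\overline\cP_5:\overline\cR_5\to\cA_4$ be Beauville's proper extension of the unramified Prym map \cite{Be1}. Gluing the two ramification points identifies $\cR_{4,2}$ with the locus of one-nodal coverings of type $(*)$ in $\overline\cR_5$, and preserves the Prym variety. So we have to count the nodes of the curves in a generic fibre of $\overline\cP_5$.

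\subsection{Cubic threefolds and Donagi's theorem}
We use the following classical facts about a smooth cubic threefold $V$ (\cite{CG}, \cite[Chapters I, II]{Be2}, \cite[Chapter 5]{Hu}).

The curve $R$ supports an ample divisor, so it is connected, and $\rho:R\to F(V)$ is a morphism. The Abel--Jacobi map embeds $F(V)$ in $JV$. We normalize it so that the three lines of a plane section have sum zero; then $\rho(r)=-2r$.

For $l\in F(V)$, the planes through $l$ with singular residual conic form a plane quintic $Q_l$. Its singularities are nodes, and they correspond to the points of $\rho^{-1}(l)$. The components of the conics give a covering of $Q_l$ of type $(*)$ with Prym variety $JV$. When $Q_l$ is smooth, let $\sigma\in H^1(Q_l,\ZZ/2)=(JQ_l)_2$ be the class of this covering. A class $\alpha$ is called even or odd according to the parity of $h^0(\OO_{Q_l}(1)\otimes\alpha)$, which is constant in families \cite{Mu2}. The class $\sigma$ is odd.

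\begin{teo}[{Donagi \cite[Section 5]{Do}}]\label{donagi}
Let $A\in\cA_4$ be generic and $\kappa(A)=(V,\delta)$. Then $\overline\cP_5^{-1}(A)$ is the \'etale double covering $\tau:\tF\to F(V)$ defined by $\delta$. Over the general $l$, its two sheets correspond to the two classes $\nu$ and $\nu+\sigma$ on $Q_l$ which pull back to $\delta$. Both classes are even. The point given by $\nu$ is a covering of the genus $5$ curve whose Jacobian is the Prym variety $P(Q_l,\nu)$.
\end{teo}

\subsection{Counting nodes}
Fix $l\in F(V)$ and a small ball $W$ around it. For general $m\in W$, the smooth quintic $Q_m$ carries disjoint vanishing cycles $\gamma_r$, one for each $r\in\rho^{-1}(l)$. The covering of $Q_l$ has type $(*)$, so
\begin{equation}\label{sigma}
\sigma(\gamma_r)=1 .
\end{equation}
A point $\xi\in\tau^{-1}(l)$ selects a sheet over $W$, and hence a class $\nu_\xi$ on $Q_m$. The value $\nu_\xi(\gamma_r)$ does not depend on $m$, because the general points of $W$ form a connected set.

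The two classes $\nu_\xi$ differ by $\sigma$. So for each $r$ exactly one $\xi$ has $\nu_\xi(\gamma_r)=0$, and we call it $s(r)$. Nearby nodes have the same vanishing cycle, so $s:R\to\tF$ is a continuous lift of $\rho$. As $\tau$ is finite \'etale, $s$ is a morphism.

\begin{lemma}\label{nodes}
Every $\xi\in\tF$ is a covering of type $(*)$ of an irreducible curve $C_\xi$ with exactly $\#s^{-1}(\xi)$ nodes.
\end{lemma}

\begin{proof}
If a covering in $\overline\cR_5$ is not of type $(*)$, its Prym variety is a Jacobian or a product \cite[Section 5]{Be1}. In type $(*)$ it is isogenous to the product of the Prym varieties of the normalized components \cite[Section 3]{Be1}, and these are non-zero by stability. Since $A$ is generic, $\xi$ has type $(*)$ and $C_\xi$ is irreducible.

Put $l=\tau(\xi)$. The quintic $Q_l$ is irreducible too. Indeed, reducible nodal quintics have at most $8$ moduli and each has finitely many coverings of type $(*)$, whereas $JV$ has $10$ moduli \cite{CG}.

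We claim that $\nu=\nu_\xi$ is non-zero on the connected surface $Q_m\smallsetminus\bigcup\gamma_r$. Otherwise $\nu$ is Poincar\'e dual to the sum of some of the $\gamma_r$. By \eqref{sigma} and the Picard--Lefschetz formula, the product of the corresponding Dehn twists takes $\sigma$ to $\sigma+\nu$. These twists are monodromies of plane quintics, because the nodes of a plane curve can be smoothed independently. So they preserve parity. But $\sigma$ is odd and $\sigma+\nu$ is even, which proves the claim.

Now let $m$ tend to $l$ along a disc whose other points are general, and let $\widehat Q_m\to Q_m$ be the covering defined by $\nu$. By the claim, the stable limit $\widehat Q_l$ is irreducible. Over the node of $Q_l$ given by $r$, it has two nodes if $\nu(\gamma_r)=0$ and one node otherwise. By Theorem \ref{donagi}, the family $J\widehat Q_m$ is isogenous to $JQ_m\times JC_m$, where $C_m$ tends to $C_\xi$.

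The toric rank of the limit is additive and invariant under isogeny. For the Jacobian of an irreducible curve it equals the number $n$ of nodes. Hence
\[
n(C_\xi)=n(\widehat Q_l)-n(Q_l)=\#\{r\in\rho^{-1}(l)\mid\nu(\gamma_r)=0\}=\#s^{-1}(\xi).\qedhere
\]
\end{proof}

\begin{teo}
For generic $A$ we have $\cP_{4,2}^{-1}(A)\cong R_\delta$, and $\rho$ maps the dense open subset $\rho^{-1}(\Gamma_0)\subset R_\delta$ isomorphically onto $\Gamma_0$.
\end{teo}

\begin{proof}
By Lemma \ref{nodes}, $s(R)$ is the locus of singular coverings, and its open subset $\cF$ consists of the points with exactly one preimage. So $s^{-1}(\cF)\to\cF$ is an isomorphism by Lemma \ref{zmt}.

To identify $s^{-1}(\cF)$, let $J'\to JV$ be the isogeny of degree $2$ defined by $\delta$. Then $\tF\subset J'$ is the preimage of $F(V)$. Multiplication by $-2$ lifts to a homomorphism $\mu:JV\to J'$ with kernel $\delta^\perp\subset JV_2$. Both $s$ and $\mu|_R$ lift $\rho$, and $R$ is connected, so they agree up to the deck transformation. Thus $s(r)=s(r')$ if and only if $r-r'\in\delta^\perp$. This says that $s^{-1}(\cF)=R_\delta$.

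Finally, $\rho$ is finite and unramified, being a restriction of multiplication by $-2$. So it is an isomorphism over $\Gamma_0$. The set $\Gamma\smallsetminus\Gamma_0$ consists of the $1485$ nodes of $\Gamma$ \cite[Theorem C, Corollary D]{LNR}, so $\Gamma_0$ is open and dense.
\end{proof}

\begin{remark}
The fibre is strictly larger than $\Gamma_0$. Take $r\ne r'$ over a node of $\Gamma$. Parity is a quadratic form on $JV_2$ whose polar form is the Weil pairing, so it is not constant on the affine hyperplane $\langle r-r',\cdot\rangle=1$. Hence this hyperplane contains an even point. Now the number of nodes with $\langle r-r',\delta\rangle=1$ is constant on a dense open subset of the irreducible variety $\mathcal{RC}^+$. This subset contains all even $\delta$ when $V$ is generic, so the number is positive.

Therefore $R_\delta$ and $\Gamma_0$ have the same smooth completion but different numbers of punctures, and they are not isomorphic. The additional points are missed in \cite{FNS} because Lemma 7.5 a) there treats only the generic point of the fibre.
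\end{remark}

\end{document}
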